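\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\mf}{\mathcal{F}}
\newcommand{\pr}{\mathcal{P}}
\newcommand{\sph}{\mathbb{S}^2}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\var}{Var}

\begin{document}
\title{Equilibria of dense nematic liquid crystals: general excluded volumes, symmetry and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a free energy for dense nematic liquid crystals that contains the logarithm of the free volume, so that some orientations become forbidden. For the Maier-Saupe approximation of the excluded volume, Taylor showed by a finite-dimensional reduction that local minimisers satisfy an Euler-Lagrange equation. We extend this theorem to kernels of infinite rank, including the exact excluded volume of hard rods at every density, and show that $L^p$ and weak-$*$ local minimisers coincide. For an arbitrary continuous kernel the equation can fail, but it holds for global minimisers at almost every density. We then describe the solutions. For both hard rods and the Maier-Saupe kernel, all of them are prolate uniaxial above an explicit density, which is optimal. In Taylor's model the global minimiser is prolate uniaxial and unique up to rotation, at every temperature, from the density at which the isotropic state becomes inadmissible up to saturation.
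\end{abstract}

\section{Introduction}
In Onsager's theory \cite{onsager}, a homogeneous nematic is described by a probability density $f$ on $\sph$. Its free energy is an entropy plus a quadratic term whose kernel is the excluded volume of two molecules. For hard rods (spherocylinders) with axes $p,q$, this kernel is an affine function of $|p\times q|$. It is often replaced by the Maier-Saupe kernel $|p\times q|^2$, for which all critical points are axially symmetric \cite{fs,lzz}.

The quadratic term is a low density approximation. Nascimento {\it et al.} \cite{nascimento} replaced it by the logarithm of the free volume, and attractive forces were added in \cite{taylor,pm}. The resulting energy has the form
\begin{equation}\label{eqEnergy}
\mf(f)=\int f\ln f-\int f\ln (Kf)-\frac12\int f\,Wf ,
\end{equation}
where $K,W$ are integral operators with kernels $k,w$. Here $w$ describes attraction and $k$ is a constant minus the excluded volume. After scaling, the basic examples are
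\begin{equation}\label{eqKernels}
k_{\alpha,c}(p,q)=c-|p\times q|^\alpha,\qquad 0<\alpha\le 2,
\end{equation}
where $c$ decreases to $0$ as the density increases to saturation. Hard rods correspond to $\alpha=1$. By the {\it Maier-Saupe model} we mean the case
\begin{equation}\label{eqMS}
k(p,q)=k_{2,\frac23-\eta}(p,q)=(p\cdot q)^2-\tfrac13-\eta,\qquad w(p,q)=\beta\left((p\cdot q)^2-\tfrac13\right),
\end{equation}
with $\eta<\frac23$ and inverse temperature $\beta\ge0$.

A density of finite energy must vanish wherever $Kf\le 0$. This set moves with $f$, so arbitrarily small linear variations may have infinite energy. Taylor \cite{taylor} overcame this for \eqref{eqMS}, where $Kf$ is determined by the Q-tensor $Q=\int(p\otimes p-\frac13I)f$. By minimising first at fixed $Q$, he proved that $L^p$-local minimality does not depend on $p$, and that local minimisers satisfy
\begin{equation}\label{eqTaylor}
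f(p)=\frac1Z\exp(\Lambda p\cdot p)\,(Qp\cdot p-\eta)_+,\qquad
\Lambda=\int\frac{f(p)}{Qp\cdot p-\eta}\left(p\otimes p-\tfrac13I\right)+\beta Q .
\end{equation}
That method needs a kernel of finite rank, which excludes hard rods. It also leaves open which solutions of \eqref{eqTaylor} are the minimisers. Uniaxial solutions are constructed in \cite{taylor}, but uniaxiality of minimisers has remained an assumption supported by numerics \cite{nascimento,pm}. Those computations also find biaxial solutions, so the classical symmetry theorem cannot be expected to carry over. The present work addresses both restrictions.

The paper is arranged as follows. In Section \ref{secVariations} we work on an arbitrary compact state space and construct variations that do not reduce the free volume where it is small. This requires a non-degeneracy condition on $k$, which we verify for all the kernels \eqref{eqKernels} at all densities (Proposition \ref{propExamples}). Section \ref{secEL} contains the first main result, Theorem \ref{thmEL}. For a non-degenerate kernel, every $L^\infty$-local minimiser is a local minimiser even in the weak-$*$ topology of measures, and satisfies
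\begin{equation}\label{eqEL}
f=\frac1Z\exp(Kg+Wf)\,(Kf)_+,\qquad g=\frac{f}{Kf}\,\chi_{\{Kf>0\}} .
\end{equation}
For \eqref{eqMS} this is exactly \eqref{eqTaylor}. Some condition on $k$ is needed (Remark \ref{remCounter}), but for any continuous kernel \eqref{eqEL} holds for global minimisers at almost every density (Proposition \ref{propAE}).

Section \ref{secUniaxial} is about the solutions of \eqref{eqEL}. Theorem \ref{thmSymmetry} shows that, for a class of kernels containing $k_{\alpha,c}$ with $c\le\frac12$, every solution is prolate uniaxial. The value $\frac12$ cannot be increased (Proposition \ref{propSharp}). This contrasts with the classical hard rod functional, for which Ball \cite{ball} found non-axisymmetric critical points at all sufficiently high concentrations. Finally, Theorem \ref{thmUnique} shows that for $0\le\eta<\frac23$ and every $\beta\ge0$ the Maier-Saupe model has exactly one global minimiser up to rotation, and that it has the form
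\begin{equation}\label{eqProfile}
f(p)=\frac1Z\exp\left(\gamma(p\cdot e)^2\right)\left((p\cdot e)^2-\xi\right)_+,\qquad e\in\sph,\quad \gamma>0,\quad \tfrac13\le\xi<1 .
\end{equation}
For $\eta\ge\frac16$ it is the only solution of \eqref{eqTaylor}.

\section{Admissible variations for general kernels}\label{secVariations}

\begin{definition}[Notation and energy]
Let $\Omega$ be a compact metric space with a Borel probability measure $\mu$ of full support. Unless stated otherwise, integrals are over $\Omega$ with respect to $\mu$. On $\sph$ and $\mathrm{SO}(3)$ we take the invariant probability measure. Let $k,w\in C(\Omega\times\Omega)$ be symmetric. We write $K\phi(p)=\int k(p,q)\phi(q)\,d\mu(q)$ for functions, $K\nu(p)=\int k(p,q)\,d\nu(q)$ for measures, and similarly for $W$.

On $\pr=\{f\in L^1:f\ge0,\ \int f=1\}$ define $\mf$ by \eqref{eqEnergy}, with $-\ln s=+\infty$ for $s\le0$ and $0\times\infty=0$. Let $\dom\mf=\{\mf<\infty\}$. Local minimisers are required to lie in $\dom\mf$. For $f\in\dom\mf$ put
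\[
E_f=\{Kf>0\},\qquad \Gamma_f=\{Kf=0\},\qquad g_f=\frac f{Kf}\ \text{ on }E_f,\qquad g_f=0\ \text{ elsewhere}.
\]
We call $f\in\dom\mf$ an {\it equilibrium} if $g=g_f$ is integrable and \eqref{eqEL} holds a.e.\ for some $Z>0$.
\end{definition}

Every $f\in\dom\mf$ vanishes a.e.\ outside $E_f$, and in particular $\int fKf>0$. If $f$ is an equilibrium then $g_f$ is bounded and $f$ has a continuous representative, which we always use.

\begin{lemma}\label{lemLsc}
$\mf$ is bounded below and lower semicontinuous on $\pr$ for weak-$*$ convergence of measures. It attains its minimum on every $L^1$-closed convex subset of $\pr$ that meets $\dom\mf$. If $f_j\to f\in\dom\mf$ weakly-$*$ and $\mf(f_j)\le\mf(f)$, then $f_j\to f$ in $L^1$.
\end{lemma}
\begin{proof}
The first two claims follow as in \cite{taylor}. If $f_j\to f$ weakly-$*$, then $Kf_j\to Kf$ and $Wf_j\to Wf$ uniformly. Hence the last term of \eqref{eqEnergy} is continuous. The second is the supremum over $M$ of the continuous functionals $-\int f\ln\max(Kf,1/M)$. The entropy $H(f)=\int f\ln f$ is lower semicontinuous, with sublevel sets weakly compact in $L^1$. All three terms are bounded below, so the direct method applies.

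In the last claim, semicontinuity of each term forces $H(f_j)\to H(f)$. By Pinsker's inequality,
\[
\tfrac14\|f_j-f\|_1^2\le H(f_j)+H(f)-2H\left(\tfrac12(f_j+f)\right),
\]
and the upper limit of the right-hand side is at most $0$.
\end{proof}

If $k(p,p)>0$ for some $p$, the uniform density on a small ball about $p$ has finite energy. Thus for $k_{\alpha,c}$ minimisers exist precisely when $c>0$.

\begin{definition}
The kernel $k$ is {\it non-degenerate} if at least one of the following holds.
\begin{itemize}
\item[(A)] For no $f\in\dom\mf$ is there a probability measure $\nu$ on $\Gamma_f$ with $K\nu=0$ a.e.\ on $\{f>0\}$.
\item[(B)] The span $\mathcal X$ of the constants and the functions $k(p,\cdot)$, $p\in\Omega$, is finite-dimensional, and no non-zero element of $\mathcal X$ vanishes on a set of positive measure.
\end{itemize}
\end{definition}

Condition (B) is the pseudo-Haar setting of \cite{taylor}. Condition (A) places no restriction on the rank.

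\begin{proposition}\label{propExamples}
The following kernels are non-degenerate.
\begin{enumerate}
\item Polynomial kernels on $\sph$ or $\mathrm{SO}(3)$.
\item Real-analytic kernels on $\sph$ or $\mathrm{SO}(3)$ for which $K1$ is a non-zero constant.
\item The kernels $k_{\alpha,c}$ on $\sph$, for all $0<\alpha\le2$ and all $c$.
\end{enumerate}
\end{proposition}
\begin{proof}
A real-analytic function on a connected manifold is either identically zero or non-zero a.e. This gives (B) in the first case. It gives (A) in the second, since $K\nu$ is analytic and $\int K\nu=\int K1\,d\nu\ne0$.

In the third case we may assume $\alpha<2$, and we verify (A). Let $\nu$ be a probability measure on $\Gamma_f$. As $Kf$ is even, $\Gamma_f=-\Gamma_f$. Therefore $p\times q\ne0$ for $p\in E_f$ and $q\in\Gamma_f$, and $K\nu$ is analytic on $E_f$. For $s=|p\times q|>0$, the spherical Laplacian in $p$ satisfies
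\[
\Delta s^a=a^2s^{a-2}-a(a+1)s^a .
\]
Since $s\le1$, this gives $\Delta s^a\ge-as^a>0$ for $a<0$. Consequently, on $E_f$,
\[
\Delta\big(\Delta+\alpha(\alpha+1)\big)K\nu=-\alpha^2\int\Delta|p\times q|^{\alpha-2}\,d\nu(q)<0 .
\]
So $K\nu$ is not identically zero on any component of $E_f$, and hence $K\nu\neq0$ a.e.\ on $E_f$.
\end{proof}

Non-degeneracy acts as a constraint qualification, in the spirit of \cite{zk}. It allows any perturbation to be compensated on a set where the energy is smooth.

\begin{definition}
For $0<\delta\le1$ let $B_\delta(f)=\{Kf\ge\delta,\ \delta\le f\le1/\delta\}$. We say that $f\in\dom\mf$ is {\it $(\delta,C)$-correctable} if every $\psi\in L^1$ admits a function $\phi\in L^\infty$, vanishing outside $B_\delta(f)$, such that
\begin{equation}\label{eqCorrection}
\|\phi\|_\infty\le C\|\psi\|_1,\qquad \int(\psi+\phi)=0,\qquad K(\psi+\phi)\ge0\ \text{ on }\{|Kf|\le\delta\}.
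\end{equation}
\end{definition}

\begin{lemma}\label{lemCorrect}
Let $k$ be non-degenerate and $f\in\dom\mf$. There are $\delta,C$ such that every $h\in\dom\mf$ in some $L^1$-neighbourhood of $f$ is $(\delta,C)$-correctable. Under (A) there is also $\phi_0\in L^\infty$, vanishing outside $B_\delta(f)$, with $\int\phi_0=0$ and $K\phi_0\ge1$ on $\{|Kf|\le\delta\}$.
\end{lemma}
\begin{proof}
We first treat $h=f$. As $\delta\searrow0$, the sets $B_\delta(f)$ increase to $\{f>0\}$ up to a null set. We take $\delta$ so small that $B=B_\delta(f)$ has positive measure.

Under (B), the form $(a,b)\mapsto\int_Bab$ is an inner product on $\mathcal X$. So there is $a\in\mathcal X$, with $\|a\|_\infty\le C\|\psi\|_1$, such that $\psi+a\chi_B$ is orthogonal to $\mathcal X$. Then $\phi=a\chi_B$ satisfies \eqref{eqCorrection}.

Under (A), let $\mathcal V$ be the space of bounded functions of mean zero that vanish outside some $B_\delta(f)$. Suppose that no $\phi\in\mathcal V$ has $K\phi>0$ on $\Gamma_f$. Separating $K\mathcal V$ from the open cone of positive functions in $C(\Gamma_f)$, we obtain a probability measure $\nu$ on $\Gamma_f$ with $\int\phi K\nu=\int K\phi\,d\nu=0$ for all $\phi\in\mathcal V$. Then $K\nu$ is a.e.\ constant on $\{f>0\}$. The constant is $\int fK\nu=\int Kf\,d\nu=0$, contradicting (A). By compactness and scaling, $\phi_0$ therefore exists for small $\delta$, and \eqref{eqCorrection} holds with
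\[
\phi=-\frac{\chi_B}{\mu(B)}\int\psi+2\|k\|_\infty\|\psi\|_1\,\phi_0 .
\]

Now let $f$ be $(\delta,C)$-correctable and put $B'=B\cap\{|h-f|\le\delta/2\}$. If $\|h-f\|_1$ is small, then $\|Kh-Kf\|_\infty\le\delta/2$ and $\mu(B\setminus B')\le1/(2C)$. In particular $B'\subset B_{\delta/2}(h)$ and $\{|Kh|\le\delta/2\}\subset\{|Kf|\le\delta\}$. Starting from $\psi_1=\psi$, let $\phi_j$ correct $\psi_j$ as in \eqref{eqCorrection}, and set $\psi_{j+1}=-\phi_j\chi_{B\setminus B'}$. Then $\|\psi_{j+1}\|_1\le\frac12\|\psi_j\|_1$ and
\[
\sum_{j\ge1}(\psi_j+\phi_j)=\psi+\chi_{B'}\sum_{j\ge1}\phi_j .
\]
Hence $h$ is $(\delta/2,2C)$-correctable.
\end{proof}

\section{The Euler-Lagrange equation and local minimisers of $\mf$}\label{secEL}

We first show that $f$ is comparable to $(Kf)_+$. The layer where $0<Kf\le O(t)$ then has mass $o(t)$, so it can be deleted during a variation of size $t$. In order to compare topologies afterwards, we carry this out for approximate minimisers. For $\lambda\ge0$, call $f\in\dom\mf$ {\it $\lambda$-minimal} if
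\[
\mf(h)\ge\mf(f)-\lambda\|h-f\|_1
\]
for all $h\in\pr$ with $\|h-f\|_\infty$ sufficiently small. The $L^\infty$-local minimisers are the $0$-minimal densities. In this section we abbreviate $u=Kf$, $g=g_f$, $E=E_f$ and $\Gamma=\Gamma_f$.

\begin{lemma}\label{lemBounds}
If $f$ is $1$-minimal and $(\delta,C)$-correctable, then $1/M\le g\le M$ a.e.\ on $E$, where $M$ depends only on $\delta,C,\|k\|_\infty,\|w\|_\infty$.
\end{lemma}
\begin{proof}
Below, $C_1$ denotes constants depending only on these four quantities. Let $M>\max(\delta^{-2},\|k\|_\infty/\delta)$, so that the bounds hold on $B=B_\delta(f)$. Suppose that they fail on $E$. Then there is a set $A\subset E\setminus B$ of positive measure, with $\inf_Au>0$, such that either $g>M$ on $A$ or $g<1/M$ on $A$. Take $\psi=-\chi_A$ in the first case and $\psi=\chi_A$ in the second. Let $\phi$ be as in \eqref{eqCorrection} and put $f_t=f+t(\psi+\phi)$. For small $t>0$ we have $f_t\in\pr$, $\|f_t-f\|_1\le(1+C)t\mu(A)$ and
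\begin{equation}\label{eqSplit}
\mf(f_t)=\int_Ef_t\ln\frac{f_t}u-\int_Ef_t\ln\frac{Kf_t}u-\frac12\int f_tWf_t .
\end{equation}

On $\{0<u\le\delta\}$ we have $Kf_t\ge u$, and on $\{u>\delta\}$ we have $|\ln(Kf_t/u)|\le C_1t\mu(A)$. So the last two terms of \eqref{eqSplit} exceed their values at $t=0$ by at most $C_1t\mu(A)$. For the first term, note that $s\mapsto s\ln(s/u)$ has derivative $1+\ln(s/u)$. For small $t$, the change is therefore at most $C_1t\mu(A)$ on $B$ and at most $t\mu(A)(1-\ln(M/2))$ on $A$. Thus
\[
-(1+C)t\mu(A)\le\mf(f_t)-\mf(f)\le t\mu(A)(C_1-\ln M),
\]
which is impossible for large $M$.
\end{proof}

\begin{lemma}\label{lemVariation}
Let $f$ be $\lambda$-minimal, with $1/M\le g\le M$ a.e.\ on $E$. Then there is $\sigma\in\mathbb R$ such that
\begin{equation}\label{eqApproxEL}
|\ln g-Kg-Wf-\sigma|\le\lambda\quad\text{a.e.\ on }E .
\end{equation}
If $\lambda=0$, then $f$ is an equilibrium. If in addition $k$ is non-degenerate, then $\mu(\Gamma)=0$.
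\end{lemma}
\begin{proof}
Let $\phi\in L^\infty$ have mean zero and vanish outside $\{u\ge\delta\}$ for some $\delta>0$. Put $L=2\|K\phi\|_\infty+1$ and, for small $t>0$,
\begin{equation}\label{eqCurve}
f_t=\frac{f\chi_{\{u>Lt\}}+t\phi}{1-m_t},\qquad m_t=\int_{\{0<u\le Lt\}}f\le MLt\,\mu(\{0<u\le Lt\})=o(t).
\end{equation}
Then $f_t\in\pr$, $\|f_t-f\|_\infty=O(t)$ and $\|f_t-f-t\phi\|_1=o(t)$. In particular $Kf_t=u+tK\phi+o(t)$ uniformly. On $\{u>Lt\}$, which carries $f_t$, it follows that $|Kf_t-u|\le Lt/2\le u/2$, and so
\[
\left|\frac{f_t}t\ln\frac{Kf_t}u\right|\le\frac{Lf_t}u\le2LM .
\]
By dominated convergence, the second term of \eqref{eqSplit} equals $-t\int gK\phi+o(t)$. Since $\ln g$ is bounded on $E$ and $m_t=o(t)$, the first term equals $\int_Ef\ln g+t\int_E\phi(1+\ln g)+o(t)$. Hence
\[
\mf(f_t)=\mf(f)+t\int_E\phi\, r+o(t),\qquad r=\ln g-Kg-Wf ,
\]
and $\int_E\phi\,r\ge-\lambda\|\phi\|_1$. Taking for $\phi$ a difference of two normalised characteristic functions, we see that the essential oscillation of $r$ on $E$ is at most $2\lambda$. This is \eqref{eqApproxEL}, which for $\lambda=0$ is \eqref{eqEL}.

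It remains to prove the last claim. Under (B) it holds because $u\in\mathcal X\setminus\{0\}$. Under (A), suppose that $\mu(\Gamma)>0$, and let $\phi_0$ and $B=B_\delta(f)$ be as in Lemma \ref{lemCorrect}. For $\theta>0$ put
\[
\phi=\phi_0+\theta\chi_\Gamma-\theta\frac{\mu(\Gamma)}{\mu(B)}\chi_B ,
\]
so that $K\phi\ge\frac12$ on $\Gamma$ when $\theta$ is small. Define $f_t$ by \eqref{eqCurve}. The estimates above are unchanged, but \eqref{eqSplit} acquires the extra term
\[
\int_\Gamma f_t\ln\frac{f_t}{Kf_t}=t\theta\int_\Gamma\ln\frac\theta{K\phi}+o(t).
\]
Since $\int_E\phi_0\,r=0$, the right derivative of $\mf(f_t)$ at $t=0$ is $\mu(\Gamma)\theta\ln\theta+O(\theta)$. This is negative for small $\theta$, a contradiction.
\end{proof}

\begin{lemma}\label{lemCalm}
Let $f$ be an equilibrium with $\mu(\Gamma)=0$. Then $\mf(h)\ge\mf(f)-o(\|h-f\|_1)$ as $h\to f$ in $L^1$, $h\in\pr$.
\end{lemma}
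\begin{proof}
Let $G=\exp(Kg+Wf)/Z$, so that $g=G\chi_E$. Let $h\in\dom\mf$ and $v=Kh$. The inequality $a\ln(a/b)\ge a-b$ gives
\[
\int h\ln\frac hv\ge\int h\ln G+1-\int Gv_+ .
\]
We also have $\int f\ln(f/u)=\int f\ln G$ and, by symmetry of $k$,
\[
\int(h-f)\ln G=\int_EGv-1+\int(h-f)Wf .
\]
Combining these,
\[
\mf(h)-\mf(f)\ge-\int G\,(v_+-v\chi_E)-\frac12\int(h-f)W(h-f).
\]
Put $s=\|k\|_\infty\|h-f\|_1$, so that $|v-u|\le s$. Then $0\le v_+-v\chi_E\le s\chi_{\{|u|\le s\}}$, and $\mu(\{|u|\le s\})\to\mu(\Gamma)=0$ as $s\to0$.
\end{proof}

To pass from $L^\infty$ to $L^1$ we follow the strategy of Brezis and Nirenberg \cite{bn}: competitors are replaced by approximate solutions of the equation, which converge in the stronger norm.

\begin{theorem}[Euler-Lagrange equation for general kernels]\label{thmEL}
Let $k$ be non-degenerate and let $f$ be an $L^\infty$-local minimiser of $\mf$. Then $f$ is an equilibrium, $\mu(\Gamma_f)=0$, and $f$ is a local minimiser on $\pr$ for the weak-$*$ topology of measures. In particular, weak-$*$ local minimality and $L^p$-local minimality, $1\le p\le\infty$, are all equivalent.
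\end{theorem}
\begin{proof}
The first two claims follow from Lemmas \ref{lemCorrect}, \ref{lemBounds} and \ref{lemVariation}. By Lemma \ref{lemLsc}, it remains to show that $f$ is an $L^1$-local minimiser.

Suppose not, and take $f_j\in\pr$ with $\mf(f_j)<\mf(f)$ and $\epsilon_j=\|f_j-f\|_1\to0$. By Lemma \ref{lemCalm} there are positive $\lambda_j\to0$ such that $\mf\ge\mf(f)-\lambda_j\epsilon_j$ on the complete metric space $\pr_j=\{h\in\pr:\|h-f\|_1\le3\epsilon_j\}$. Thus $\mf(f_j)\le\inf_{\pr_j}\mf+\lambda_j\epsilon_j$. As $\mf$ is lower semicontinuous, Ekeland's variational principle \cite{ekeland} provides $h_j\in\pr_j$ with
\[
\mf(h_j)\le\mf(f_j),\qquad\|h_j-f_j\|_1\le\epsilon_j,\qquad\mf(h)\ge\mf(h_j)-\lambda_j\|h-h_j\|_1\quad\text{for all }h\in\pr_j .
\]
Since $\|h_j-f\|_1\le2\epsilon_j$, the density $h_j$ is $\lambda_j$-minimal. Write $g_j=g_{h_j}$. By Lemmas \ref{lemCorrect} and \ref{lemBounds}, for large $j$ we have $1/M\le g_j\le M$ a.e.\ on $E_{h_j}$, with $M$ independent of $j$. Lemma \ref{lemVariation} then gives
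\begin{equation}\label{eqhj}
h_j=\exp(Kg_j+Wh_j+\sigma_j+r_j)\,(Kh_j)_+,\qquad\sigma_j\in\mathbb R,\quad\|r_j\|_\infty\le\lambda_j .
\end{equation}

Now $Kh_j\to u$ and $Wh_j\to Wf$ uniformly, so $g_j\to g$ in measure on $\{u\ne0\}$. Because $\mu(\Gamma)=0$ and the $g_j$ are uniformly bounded, $g_j\to g$ in $L^1$, and hence $Kg_j\to Kg$ uniformly. Integrating \eqref{eqhj} shows that $e^{\sigma_j}\to1/Z$. Therefore $h_j\to f$ in $L^\infty$. As $\mf(h_j)<\mf(f)$, this is a contradiction.
\end{proof}

\begin{remark}\label{remCounter}
The theorem is false for general continuous kernels. Let $\Omega$ consist of isolated points $o,p_n,p_n'$, $n\ge1$, and a point $p_\infty=\lim p_n=\lim p_n'$. Give $o$ mass $\frac12$ and each of $p_n,p_n'$ mass $a_n=2^{-n-2}$. Let $w=0$, and let $k$ be the symmetric kernel whose only non-zero values are
\[
k(o,o)=1,\qquad k(p_n,p_n')=a_n,\qquad k(o,p_n)=k(o,p_n')=-a_n^2 .
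\]
Then $Kf(p_n)=a_n^2(f(p_n')-\frac12f(o))$, and likewise with $p_n,p_n'$ exchanged. The closed convex set
\[
\mathcal D=\{f\in\pr: Kf(o)\ge0,\ f\ge\tfrac12f(o)\text{ a.e.}\}
\]
contains the constant $1$, which has finite energy. Let $f$ minimise $\mf$ on $\mathcal D$. The condition $Kf(o)\ge0$ forces $f(o)>0$, so $f$ is bounded away from zero. Any $h\in\dom\mf$ close to $f$ in $L^\infty$ is then positive a.e., so $Kh>0$ a.e.\ and $h\in\mathcal D$. Thus $f$ is an $L^\infty$-local minimiser. However $Kf(p_n)\to Kf(p_\infty)=0$, so $g_f$ is unbounded and $f$ is not an equilibrium.
\end{remark}

For global minimisers, a small change of density can replace the correction \eqref{eqCorrection}. This is a version of Struwe's monotonicity trick \cite{struwe}.

\begin{proposition}\label{propAE}
Let $k$ be any continuous symmetric kernel, and let $\mf_\eta$ be the energy with kernel $k-\eta$. For almost every $\eta$ with $\dom\mf_\eta\ne\emptyset$, all global minimisers of $\mf_\eta$ are equilibria.
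\end{proposition}
\begin{proof}
The function $I(\eta)=\inf\mf_\eta$ is non-decreasing, so it is differentiable a.e.\ on the interval where it is finite. Fix a point of differentiability $\eta$ and a minimiser $f$, and define $u,g,B_\delta(f)$ using the kernel $k-\eta$. Choose $\delta$ so that $B=B_\delta(f)$ has positive measure.

We repeat the proof of Lemma \ref{lemBounds} with $\phi=-\mu(B)^{-1}\chi_B\int\psi$, but evaluate the energy of $f_t$ at $\eta_t=\eta-2\|k\|_\infty t\mu(A)$. The new free volume $Kf_t-\eta_t$ is at least $u$ everywhere, so the second term of \eqref{eqSplit} is non-positive. For small $t$ we obtain
\[
-2\|k\|_\infty(I'(\eta)+1)\,t\mu(A)\le I(\eta_t)-I(\eta)\le\mf_{\eta_t}(f_t)-\mf_\eta(f)\le t\mu(A)(C_1-\ln M),
\]
with $C_1$ independent of $A$ and $M$. Hence $1/M\le g\le M$ a.e.\ on $E$ for large $M$, and Lemma \ref{lemVariation} applies with $\lambda=0$.
\end{proof}

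\section{Uniaxial symmetry and uniqueness}\label{secUniaxial}

From now on $\Omega=\sph$. We call a density {\it prolate uniaxial} if it is a non-constant, non-decreasing function of $|p\cdot e|$ for some $e\in\sph$.

\subsection{Equilibria at high density}

An even kernel is not monotone in the distance on $\sph$, which obstructs reflection arguments. At high density, however, the support splits into two antipodal pieces, on each of which the kernel is monotone. We can then use the method of moving planes for integral equations \cite{clo}. See \cite{fh} for its use with compactly supported equilibria in $\mathbb R^n$.

\begin{theorem}\label{thmSymmetry}
Let $k(p,q)=\kappa(|p\cdot q|)$ and $w(p,q)=\omega(|p\cdot q|)$, where $\kappa,\omega$ are absolutely continuous on $[0,1]$ with $\kappa'>0$ and $\omega'\ge0$ a.e. Assume that for some $a>0$,
\begin{equation}\label{eqDense}
\kappa(t)\le a\left(t^2-\tfrac12\right)\qquad\text{for all }t\in[0,1].
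\end{equation}
Then every equilibrium is prolate uniaxial and vanishes where $(p\cdot e)^2\le\frac12$. In particular, for $k=k_{\alpha,c}$ with $0<\alpha\le2$ and $0<c\le\frac12$, this holds for every equilibrium and every $L^p$-local minimiser.
\end{theorem}
\begin{proof}
The last sentence follows from the rest by Theorem \ref{thmEL}, since $c-(1-t^2)^{\alpha/2}\le c-1+t^2$. Let $f$ be an equilibrium and $g=g_f$. By \eqref{eqEL}, both are even.

{\it Step 1: reduction to a monotone kernel.} Let $m_1\ge m_2\ge m_3>0$ be the eigenvalues of $\Sigma=\int(p\otimes p)f$, and let $n$ be a unit eigenvector for $m_1$. If $(p\cdot n)^2\le\frac12$, then $\Sigma p\cdot p\le\frac12(m_1+m_2)<\frac12$, and so $Kf(p)<0$ by \eqref{eqDense}. Hence $E_f\subset D\cup(-D)$, where $D=\{p\cdot n>1/\sqrt2\}$. Note that $p\cdot q>0$ for all $p,q\in D$.

Extend $\kappa,\omega$ to $t<0$ by $\kappa(t)=\kappa(0)+t$ and $\omega(t)=\omega(0)$. Let $\tilde K,\tilde W$ have kernels $\kappa(p\cdot q),\omega(p\cdot q)$, and put
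\[
\tilde f=2f\chi_D,\qquad\tilde g=2g\chi_D,\qquad U=\tilde K\tilde f,\qquad V=\tilde K\tilde g+\tilde W\tilde f .
\]
On $D$ we have $U=Kf$ and $V=Kg+Wf$. On $-D$ we have $U\le\kappa(0)<0$. Elsewhere $U\le Kf<0$, because $\kappa(t)\le\kappa(|t|)$. Therefore, on the whole sphere,
\begin{equation}\label{eqSystem}
\tilde f=\tfrac2Ze^VU_+,\qquad\tilde g=\tfrac2Ze^V\chi_{\{U>0\}} .
\end{equation}
Approximating $\kappa,\omega$ in $W^{1,1}(-1,1)$ by smooth functions shows that $\tilde K,\tilde W$ map $L^\infty$ into $C^1$, with derivatives given by differentiation under the integral (compare \cite{ball}). So $U,V\in C^1$.

{\it Step 2: strict comparison.} For $v\in\sph$ let $H_v=\{p\cdot v>0\}$ and $R_vp=p-2(p\cdot v)v$. Call $v$ {\it ordered} if $\tilde f\ge\tilde f\circ R_v$ and $\tilde g\ge\tilde g\circ R_v$ a.e.\ on $H_v$. The ordered vectors form a closed set, since $v\mapsto h\circ R_v$ is continuous in $L^1$ for bounded $h$. We claim that if $v$ is ordered and $\tilde f\ne\tilde f\circ R_v$, then all vectors near $v$ are ordered.

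Write $H=H_v$ and $R=R_v$. For bounded $h$,
\begin{align*}
\tilde Kh(p)-\tilde Kh(Rp)&=\int_H\big(\kappa(p\cdot q)-\kappa(p\cdot Rq)\big)\big(h(q)-h(Rq)\big)\,d\mu(q),&&p\in H,\\
\partial_v\tilde Kh(p)&=\int_H\kappa'(p\cdot q)\,(q\cdot v)\,\big(h(q)-h(Rq)\big)\,d\mu(q),&&p\in\partial H .
\end{align*}
The factors multiplying $h(q)-h(Rq)$ are positive a.e., and the corresponding factors for $\tilde W$ are non-negative. Hence $Y=U$ satisfies
\begin{equation}\label{eqStrict}
Y>Y\circ R\ \text{ on }H,\qquad\partial_vY>0\ \text{ on }\partial H .
\end{equation}
The open set $\{U>0\}\subset D$ meets the connected set $H$ but does not contain it. So it has a boundary point $p_0\in H$, and $U(Rp_0)<U(p_0)=0$. Near $p_0$ there is therefore a non-empty open set on which $\tilde g>0=\tilde g\circ R$. It follows that $Y=V$ also satisfies \eqref{eqStrict}.

For $Y\in C^1$, the quotient $(Y(p)-Y(R_vp))/(p\cdot v)$ extends continuously to the compact set $\{(p,v):p\cdot v\ge0\}$, with value $2\partial_vY(p)$ when $p\cdot v=0$. Thus \eqref{eqStrict} persists for $U$ and $V$ under small changes of $v$. By \eqref{eqSystem}, the claim follows.

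{\it Step 3: rotating the plane.} Let $e$ be the unit vector in the direction of $\int p\tilde f$, so that $e\cdot n>0$. Fix a unit vector $b\perp n$ and put $v_\theta=n\cos\theta+b\sin\theta$ for $0\le\theta\le\pi$. Then $v_0$ is ordered and $v_\pi$ is not. Let $[0,\theta^*]$ be the largest interval containing $0$ on which $v_\theta$ is ordered. By Step 2, $\tilde f$ is invariant under $R_{v_{\theta^*}}$, so $e\cdot v_{\theta^*}=0$. The function $\theta\mapsto e\cdot v_\theta$ is positive at $0$, negative at $\pi$, and has exactly one zero in between. So $v_\theta$ is ordered whenever $e\cdot v_\theta\ge0$. As $b$ was arbitrary, every $v$ with $e\cdot v\ge0$ is ordered.

Finally, let $p\ne p'$ satisfy $p\cdot e\ge p'\cdot e$, and take $v=(p-p')/|p-p'|$. Then $v$ is ordered, $p\in H_v$ and $R_vp=p'$. Since $\tilde f$ is continuous, $\tilde f(p)\ge\tilde f(p')$. So $\tilde f$ is a non-decreasing function of $p\cdot e$. The set $\{\tilde f>0\}$ is a cap about $e$ contained in $D$, so its angular radius is at most $\pi/4$. As $f(p)=\frac12(\tilde f(p)+\tilde f(-p))$, the proof is complete.
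\end{proof}

For $\alpha=2$ the condition $c\le\frac12$ reads $\eta\ge\frac16$. It is optimal, because \cite{taylor} constructs oblate equilibria for $0\le\eta<\frac16$ and $\beta=0$. For $\alpha<2$, even axial symmetry is lost at $c=\frac12$. As in \cite{ball}, we show this by minimising within a symmetry class.

\begin{proposition}\label{propSharp}
Let $0<\alpha<2$, $k=k_{\alpha,c}$ and $w=0$. For all $c>\frac12$ sufficiently close to $\frac12$, there is an equilibrium that is not axially symmetric.
\end{proposition}
\begin{proof}
Let $\frac12<c<\frac23$, and let $\mathcal G$ be the group of signed permutation matrices that preserve the $e_3$-axis. A $\mathcal G$-invariant density has $\Sigma=\mathrm{diag}(\frac{1-m}2,\frac{1-m}2,m)$ for some $m$. Let $\mathcal D$ be the closed convex set of invariant densities with $m\le\frac13$. The uniform density on four equal small caps about $\pm e_1,\pm e_2$ lies in $\mathcal D$. It has finite energy, because its free volume on the caps is close to $c-\frac12$. So $\mf$ has a minimiser $f$ on $\mathcal D$, and
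\[
0<\int fKf\le c-1+|\Sigma|^2=c-\tfrac12-m\left(1-\tfrac32m\right)\le c-\tfrac12-\tfrac m2 .
\]
Hence $m<2c-1<\frac13$, and $f$ is an $L^1$-local minimiser among all invariant densities.

Invariant densities are densities on $\sph/\mathcal G$, where $K$ has the kernel $|\mathcal G|^{-1}\sum_{R\in\mathcal G}k(p,Rq)$. This kernel inherits (A), since measures on the quotient lift to invariant measures on $\sph$. By Theorem \ref{thmEL}, $f$ is an equilibrium.

If $f$ is axially symmetric, its axis is $e_3$, because $m\ne\frac13$. Suppose that this happens along a sequence $c\searrow\frac12$. Then $m\to0$, so $f$ converges weakly-$*$ to the uniform measure on the equator. Consequently
\[
\int fKf\to\frac12-\frac1\pi\int_0^\pi\sin^\alpha\theta\,d\theta<0 ,
\]
a contradiction.
\end{proof}

\subsection{Global minimisers of the Maier-Saupe model}

We now consider \eqref{eqMS} with $0\le\eta<\frac23$ and $\beta\ge0$. For $\eta<\frac16$ the equation alone does not identify the minimiser, so we compare energies. Fix $e\in\sph$ and write
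\[
x=(p\cdot e)^2,\qquad P(x)=\tfrac12(3x-1),\qquad Q_S=S\left(e\otimes e-\tfrac13I\right).
\]
Under $\mu$, the variable $x$ has density $\frac12x^{-1/2}$ on $(0,1)$. A function $h$ that is axially symmetric about $e$ has Q-tensor $Q_S$ with $S=\int Ph$. The following inequality is proved in Appendix \ref{appComparison}.

\begin{lemma}\label{lemComparison}
Let $Q\ne0$ be a traceless symmetric $3\times3$ matrix, and let $S>0$ satisfy $|Q_S|=|Q|$. Then
\[
\int(Qp\cdot p-s)_+\le\int(Q_Sp\cdot p-s)_+\qquad\text{for all }s\ge0 .
\]
The inequality is strict for $0<s<\frac23S$, unless $Q$ is a rotation of $Q_S$.
\end{lemma}

We also need uniqueness in the uniaxial class. As in the computations of \cite{nascimento}, we parametrise solutions by the edge of their support.

\begin{lemma}\label{lemUnique}
There is at most one equilibrium that is axially symmetric about $e$ and has $S=\int Pf>0$. It has the form \eqref{eqProfile}, and in particular $\gamma>0$.
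\end{lemma}
\begin{proof}
For such an equilibrium, $Kf=S(x-\xi)$ with $\xi=\frac13+\eta/S\in[\frac13,1)$. Moreover $Kg+Wf=\gamma x+\text{const}$, where $\gamma=\int Pg+\beta S$. Since $P>0$ on $(\xi,1)$, we have $\gamma>0$, and \eqref{eqProfile} follows.

Define $\mathcal S(\xi,\gamma)$ as the mean of $P$ for the weight $(x-\xi)x^{-1/2}e^{\gamma x}$ on $(\xi,1)$. Define $\mathcal R(\xi,\gamma)$ as the mean of $x-\xi$ for the weight $\varpi(x)=P(x)x^{-1/2}e^{\gamma x}$ on $(\xi,1)$. From $S=\int Pf=S\int P\,(x-\xi)g$ we get $\int Pg=1/\mathcal R$. Hence
\begin{equation}\label{eqScalar}
\mathcal T(\xi,\gamma):=\frac{\beta\mathcal S(\xi,\gamma)}\gamma+\frac1{\gamma\mathcal R(\xi,\gamma)}=1,\qquad\left(\xi-\tfrac13\right)\mathcal S(\xi,\gamma)=\eta .
\end{equation}

Multiplying a weight by a non-decreasing function does not decrease its mean. So $\mathcal S$ and $\mathcal R$ are non-decreasing in $\gamma$. Let $\xi_1<\xi_2$. The ratio $(x-\xi_2)_+/(x-\xi_1)$ is non-decreasing on $(\xi_1,1)$, so $\mathcal S$ is non-decreasing in $\xi$. The function $P(x)x^{-1/2}$ is concave, so $\varpi$ is log-concave on $(\frac13,1)$. Extending it by zero, the ratio $\varpi(\xi_2+y)/\varpi(\xi_1+y)$ is non-increasing for $0<y<1-\xi_1$. So $\mathcal R$ is non-increasing in $\xi$.

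Next we show that $\mathcal S/\gamma$ decreases in $\gamma$. The function $\varphi(x)=(x-\xi)x^{-1/2}$ is increasing and concave. Let $\langle\cdot\rangle$ denote the mean for the weight $\varphi e^{\gamma x}$ on $(\xi,1)$, and let $\bar x=\langle x\rangle$. Integrating the derivative of $(1-x)(x-\bar x)\varphi e^{\gamma x}$ over $(\xi,1)$ gives
\[
\gamma\var(x)=1-\bar x+\left\langle(x-\bar x)\,(1-x)\frac{\varphi'}\varphi\right\rangle\le1-\bar x ,
\]
because $(1-x)\varphi'/\varphi$ is decreasing. The weight is increasing, so $\bar x>\frac12(1+\xi)\ge\frac23$. Therefore
\[
\gamma\,\partial_\gamma\mathcal S=\tfrac32\gamma\var(x)\le\tfrac32(1-\bar x)<\tfrac32\left(\bar x-\tfrac13\right)=\mathcal S .
\]

Thus $\mathcal T$ is strictly decreasing in $\gamma$ and non-decreasing in $\xi$. Suppose that $(\xi_1,\gamma_1)$ and $(\xi_2,\gamma_2)$ solve \eqref{eqScalar}, with $\xi_1\le\xi_2$. The first equation gives $\gamma_1\le\gamma_2$, so $0<\mathcal S(\xi_1,\gamma_1)\le\mathcal S(\xi_2,\gamma_2)$. The second then gives $\xi_1=\xi_2$, and hence $\gamma_1=\gamma_2$.
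\end{proof}

\begin{theorem}\label{thmUnique}
Consider the Maier-Saupe model \eqref{eqMS} with any $\beta\ge0$.
\begin{enumerate}
\item If $0\le\eta<\frac23$, the global minimiser is unique up to rotation. It is the prolate uniaxial density \eqref{eqProfile}, where $(\xi,\gamma)$ is the unique solution of \eqref{eqScalar} in $[\frac13,1)\times(0,\infty)$.
\item If $\frac16\le\eta<\frac23$, its rotations are the only equilibria, and so the only $L^p$-local minimisers.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $f$ be a global minimiser with Q-tensor $Q$. Since $\int fKf=|Q|^2-\eta$, we have $\eta<|Q|^2<\frac23$. So $|Q|=|Q_{S_0}|$ for some $S_0$ in the interval $\mathcal I=(\sqrt{3\eta/2},1)$. For every $\ell\in\mathbb R$, Jensen's inequality gives
\begin{equation}\label{eqDual}
\mf(f)\ge\Phi(Q,\ell):=\left(\ell-\tfrac\beta2\right)|Q|^2-\ln\int h_\ell(Qp\cdot p),\qquad h_\ell(t)=e^{\ell t}(t-\eta)_+ ,
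\end{equation}
with equality if and only if $f$ is proportional to $h_\ell(Qp\cdot p)$. This is the dual function of \cite{taylor}, restricted to multipliers parallel to $Q$. For $\ell\ge0$ we can write
\[
h_\ell(t)=e^{\ell\eta}(t-\eta)_++\int_\eta^\infty h_\ell''(s)\,(t-s)_+\,ds ,
\]
where $h_\ell''\ge0$ on $(\eta,\infty)$, with strict inequality if $\ell>0$. As $0\le\eta<\frac23S_0$, Lemma \ref{lemComparison} gives
\begin{equation}\label{eqPhiCompare}
\Phi(Q,\ell)\ge\Phi(Q_{S_0},\ell)\qquad\text{for }\ell\ge0 .
\end{equation}
For $\ell>0$, equality holds only if $Q$ is a rotation of $Q_{S_0}$.

Let $S\in\mathcal I$. For the density proportional to $h_\ell(Q_Sp\cdot p)$, the mean of $Q_Sp\cdot p$ is continuous in $(S,\ell)$. It increases strictly from $\eta$ to $\frac23S$ as $\ell$ runs through $\mathbb R$. It therefore equals $|Q_S|^2=\frac23S^2$ at a unique value $\ell(S)$, which depends continuously on $S$. The corresponding density $f_S$ has Q-tensor $Q_S$, and so
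\[
\mf(f_S)=\Phi(Q_S,\ell(S)).
\]
At $\ell=0$ the mean has a limit smaller than $\frac23$ as $S\to1$. Hence $\ell(S)>0$ for $S$ near $1$.

Suppose that $\ell(S_0)<0$. Then $\ell(S_1)=0$ for some $S_1>S_0$. Since $\eta\ge0$, the function $S\mapsto\Phi(Q_S,0)$ is strictly decreasing on $\mathcal I$. Thus
\[
\mf(f)\ge\Phi(Q,0)\ge\Phi(Q_{S_0},0)>\Phi(Q_{S_1},0)=\mf(f_{S_1}),
\]
which contradicts minimality. So $\ell_0=\ell(S_0)\ge0$, and
\[
\mf(f)\ge\Phi(Q,\ell_0)\ge\Phi(Q_{S_0},\ell_0)=\mf(f_{S_0}).
\]
Equality must hold throughout. In particular $f_{S_0}$ is a minimiser, and so an equilibrium by Theorem \ref{thmEL}. It is therefore the density of Lemma \ref{lemUnique}, and $\ell_0S_0=\gamma>0$. The equality cases of \eqref{eqPhiCompare} and \eqref{eqDual} now show that $f$ is a rotation of $f_{S_0}$. This proves the first claim.

If $\eta\ge\frac16$, Theorem \ref{thmSymmetry} shows that every equilibrium is axially symmetric with $S>0$. The second claim then follows from Lemma \ref{lemUnique} and Theorem \ref{thmEL}.
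\end{proof}

\subsection{Summary}

For hard rods, local minimisers satisfy the Euler-Lagrange equation at every density. All equilibria are prolate uniaxial for $c\le\frac12$, and this fails immediately beyond $\frac12$. We do not prove uniqueness for this kernel. Theorem \ref{thmSymmetry} relies on the presence of forbidden orientations, so it does not answer the question raised in \cite{ball} on the symmetry of minimisers of the classical Onsager functional.

For the Maier-Saupe model, the prolate branch found in \cite{taylor} is unique and consists of the global minimisers for all $0\le\eta<\frac23$. For $\eta\ge\frac16$ there are no other branches. In that range this confirms the expectation in \cite{pm} that attraction does not create stable biaxial states. We do not determine the nematic minimisers for $\eta<0$, where the computations of \cite{nascimento} place the transition at $\eta\approx-0.149$ when $\beta=0$. Nor do we classify the metastable states for $\eta<\frac16$.

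\begin{thebibliography}{99}
\bibitem{ball} J.~M. Ball, Axisymmetry of critical points for the Onsager functional, arXiv:2008.04009.
\bibitem{bn} H. Brezis and L. Nirenberg, $H^1$ versus $C^1$ local minimizers, {\it C. R. Acad. Sci. Paris S\'er. I} 317 (1993), 465--472.
\bibitem{clo} W. Chen, C. Li and B. Ou, Classification of solutions for an integral equation, {\it Comm. Pure Appl. Math.} 59 (2006), 330--343.
\bibitem{ekeland} I. Ekeland, On the variational principle, {\it J. Math. Anal. Appl.} 47 (1974), 324--353.
\bibitem{fs} I. Fatkullin and V. Slastikov, Critical points of the Onsager functional on a sphere, {\it Nonlinearity} 18 (2005), 2565--2580.
\bibitem{fh} R.~C. Fetecau and Y. Huang, Equilibria of biological aggregations with nonlocal repulsive-attractive interactions, arXiv:1109.2864.
\bibitem{lzz} H. Liu, H. Zhang and P. Zhang, Axial symmetry and classification of stationary solutions of Doi-Onsager equation on the sphere with Maier-Saupe potential, {\it Commun. Math. Sci.} 3 (2005), 201--218.
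\bibitem{nascimento} E.~S. Nascimento, P. Palffy-Muhoray, J.~M. Taylor, E.~G. Virga and X. Zheng, Density functional theory for dense nematic liquid crystals with steric interactions, {\it Phys. Rev. E} 96 (2017), 022704.
\bibitem{onsager} L. Onsager, The effects of shape on the interaction of colloidal particles, {\it Ann. N. Y. Acad. Sci.} 51 (1949), 627--659.
\bibitem{pm} P. Palffy-Muhoray, J.~M. Taylor, E.~G. Virga and X. Zheng, Contributions of repulsive and attractive interactions to nematic order, arXiv:1806.10738.
\bibitem{struwe} M. Struwe, The existence of surfaces of constant mean curvature with free boundaries, {\it Acta Math.} 160 (1988), 19--64.
\bibitem{taylor} J.~M. Taylor, An analysis of equilibria in dense nematic liquid crystals, {\it SIAM J. Math. Anal.} 50 (2018), 1918--1957; arXiv:1702.08793.
\bibitem{zk} J. Zowe and S. Kurcyusz, Regularity and stability for the mathematical programming problem in Banach spaces, {\it Appl. Math. Optim.} 5 (1979), 49--62.
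\end{thebibliography}

\appendix
\section{A comparison of quadratic forms on the sphere}\label{appComparison}

\begin{proof}[Proof of Lemma \ref{lemComparison}]
Regard $X=Qp\cdot p$ and $Y=Q_Sp\cdot p$ as random variables on $(\sph,\mu)$, both of mean zero. We must study the sign of
\[
\Psi(s)=\mathbb E(Y-s)_+-\mathbb E(X-s)_+ .
\]
Let $q_1\ge q_2\ge q_3$ be the eigenvalues of $Q$, and put $d=\frac12(q_2-q_3)$ and $b=S/3$. Then
\begin{equation}\label{eqNorm}
6b^2=|Q|^2=\tfrac32q_1^2+2d^2 .
\end{equation}
Let $z$ and $\theta$ be independent and uniform on $(0,1)$ and $(0,2\pi)$. Using polar coordinates about the leading eigenvectors, we have in distribution
\begin{equation}\label{eqPolar}
Y=3bz^2-b,\qquad X=r+(q_1-r)z^2,\qquad r=-\tfrac12q_1+d\cos\theta .
\end{equation}

{\it Step 1: $\Psi(0)\ge0$.} The quantity $\mathbb EX_+=\mathbb EX_-$ is unchanged when $Q$ is replaced by $-Q$. In this step we may therefore assume $q_2\le0$ and, by scaling, $q_1=1$. Then $0\le d\le\frac12$. Integrating $X_-$ and $Y_-$ in $z$ gives
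\[
\mathbb EX_+=\tfrac23\,\mathbb E\,\zeta\left(\tfrac12-d\cos\theta\right),\qquad\mathbb EY_+=\frac2{3\sqrt3}\sqrt{\frac14+\frac{d^2}3},\qquad\text{where }\zeta(y)=\frac{y^{3/2}}{\sqrt{1+y}} .
\]
The function $\zeta''(y)=\frac34y^{-1/2}(1+y)^{-5/2}$ is completely monotone, so all even derivatives of $\zeta$ are positive. The Taylor series of $\zeta$ about $\frac12$ has radius of convergence $\frac12$, and odd powers of $\cos\theta$ have mean zero. Hence $\mathbb EX_+$ is a power series in $d^2$ with non-negative coefficients. By continuity it is convex in $d^2$ on $[0,\frac14]$.

Since $\mathbb EY_+$ is concave in $d^2$, it suffices to compare the two at the endpoints. At $d=0$ they agree. At $d=\frac12$ we have $X=p_1^2-p_3^2$ in the eigenframe, and $\mathbb EX_+=\frac2{3\pi}<\frac29=\mathbb EY_+$.

{\it Step 2: the densities.} We return to a general $Q$ that is not a rotation of $Q_S$, so that $d>0$. By \eqref{eqNorm}, $q_1<2b$ and $q_2>-\frac12q_1>-b$. The identity $3(q_3^2-b^2)=(q_1-q_3)(q_2-q_3)$ gives $q_3<-b$. By \eqref{eqPolar}, the densities of $Y$ and $X$ satisfy
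\[
\rho_Y(s)=\frac1{2\sqrt{3b(s+b)}}\quad(-b<s<2b),\qquad\rho_X(s)=\mathbb E\frac1{2\sqrt{(q_1-r)(s-r)}}\quad(q_2<s<q_1).
\]
So $\rho_X$ decreases on $(q_2,q_1)$. Applying this to $-Q$ shows that $\rho_X$ increases on $(q_3,q_2)$. For $q_2<s<q_1$, equation \eqref{eqNorm} gives
\begin{align*}
\mathbb E\big[(q_1-r)(s-r)\big]&=\tfrac32q_1\left(s+\tfrac12q_1\right)+\tfrac12d^2\\
&=3b(s+b)-3\left(b-\tfrac12q_1\right)\left(s+\tfrac12b+\tfrac14q_1\right)\le3b(s+b),
\end{align*}
where we used $s>-\frac12q_1$ and $q_1<2b$. By Jensen's inequality, $\rho_X\ge\rho_Y$ on $(q_2,q_1)$.

{\it Step 3: conclusion.} We use the classical device of counting crossings of the densities. The function $\Psi$ is $C^1$. Its second derivative $\rho_Y-\rho_X$ is decreasing on $(-b,q_2)$ and non-positive on $(q_2,q_1)$. So for some $s_0\in[-b,q_2]$, $\Psi$ is convex on $[-b,s_0]$ and concave on $[s_0,q_1]$. Moreover
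\[
\Psi(-b)=-\mathbb E(X+b)_-<0,\qquad\Psi(0)\ge0,\qquad\Psi>0\ \text{ on }[q_1,2b).
\]
If $s_0>0$, convexity gives $\Psi>0$ on $(0,s_0]$. Whatever the sign of $s_0$, concavity then gives $\Psi>0$ on $(\max(s_0,0),q_1]$. Thus $\Psi>0$ on $(0,2b)=(0,\frac23S)$. Finally, $\Psi=0$ on $[2b,\infty)$.
\end{proof}

\end{document}
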